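\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\setlist{itemsep=0pt,topsep=3pt}
\usepackage[vlined,ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}

\newcommand{\TC}{\textsc{Tree Containment}\xspace}
\newcommand{\GW}{\mathit{GW}}
\let\emptyset\varnothing

\title{A Short Proof for Tree Containment Parameterized by Scanwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \TC is the problem of deciding whether a rooted phylogenetic network has a
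  subdivision of a given rooted phylogenetic tree as a subgraph.
  Van Iersel, Jones and Weller solved it in $O(4^{k+k\log k}n+nm^2)$ time for
  networks with $n$ nodes and $m$ arcs that come with a tree extension of width~$k$.
  We give a short, self-contained proof of this theorem for arbitrary degrees.
  We show that the network displays the tree exactly if its arcs can be labelled
  with clusters of the tree subject to two rules, and that one pass of list pruning
  decides whether such a labelling exists.
  We also reprove the matching lower bound by a direct reduction from \textsc{3-Sat}:
  the Exponential-Time Hypothesis excludes time $2^{o(c\log c)}n^{O(1)}$ on binary
  inputs of directed cutwidth~$c$.
\end{abstract}

\section{Introduction}

\paragraph*{Phylogenetics.}
When lineages only split, their history is a rooted tree.
When they can also merge, for instance by hybridization, it is a rooted directed
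acyclic graph, called a \emph{phylogenetic network}~\cite{HRS10}.

\paragraph*{Tree Containment.}
An individual gene is usually still inherited along a tree inside the network.
Testing a network against a gene tree therefore leads to \TC:
given a network~$N$ and a tree~$T$ with the same leaves, decide whether some
subgraph of $N$ is a subdivision of~$T$.

\paragraph*{Hardness and Tractable Cases.}
Kanj et al.~\cite{KNTX08} proved that the problem is NP-complete.
It can be solved in polynomial time on several classes of networks, among them
binary tree-child networks and binary networks of bounded level~\cite{ISS10}.

\paragraph*{Treewidth and Scanwidth.}
Treewidth measures how close a network is to a tree, but it disregards the
directions of the arcs.
\emph{Scanwidth}, due to Berry, Scornavacca and Weller~\cite{BSW20}, respects them.
One arranges the nodes in a rooted tree, a \emph{tree extension}, in which all arcs
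of the network point downwards, and counts the arcs that enter each subtree.

\paragraph*{Parameterized Algorithms for Tree Containment.}
Binary instances of treewidth~$t$ can be solved in $2^{O(t^2)}n$ time~\cite{IJW23}.
Bruchhold and Weller~\cite{BW26} gave a scanwidth algorithm for the variant with
soft polytomies, in which the exponent also depends on the out-degrees.
The main theorem of van Iersel, Jones and Weller~\cite{IJW26} solves \TC for
arbitrary degrees in $O(4^{k+k\log k}n+nm^2)$ time, given a tree extension of
width~$k$.
Both scanwidth algorithms are built on ``pseudo-embeddings'' of subforests of~$T$.
In~\cite{IJW26}, the tree extension is first made canonical, and high degrees are
handled by a second dynamic program over the children of each node.
A table entry is defined by three cases, and most of the proof consists of cutting
and joining pseudo-embeddings for the combinations of these cases.

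\paragraph*{Our Work.}
We prove the theorem of~\cite{IJW26} without partial embeddings.
We label each arc of $N$ with a cluster of $T$ or with the empty set, and impose two
rules.
The labels entering a subtree of the tree extension must partition the leaves in that
subtree.
Along two consecutive arcs with non-empty labels, the label must stay the same or
move one step down in~$T$.
These rules alone characterize containment (Proposition~\ref{prop:labelling}).

The point is that no rule has to coordinate all out-arcs of a node.
That the labelled paths never merge, and that they branch exactly as $T$ does, follows
by comparing the leaves that enter and leave a node.
Hence the children of a node in the tree extension can be tested separately, and all
nodes are treated alike.
The recurrence with its case analysis, the inner dynamic program and the canonical
form all disappear.
The running time also improves, to $O(3^kk^{2k}n+nm)$ for the naive implementation
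(Theorem~\ref{thm:main}) and to $O(2^{k+k\log k}n+nm)$ with sorting
(Remark~\ref{rem:faster}).

Two ingredients are borrowed, though we prove both.
The idea of recording which subtrees of $T$ pass through which arcs of a cut is
from~\cite{BW26,IJW26}, and our count of these records (Lemma~\ref{lem:states}) is an
encoding version of the search-tree argument in~\cite{IJW26}.
The pruning pass is the classical method for constraint problems on
trees~\cite{Fre82,Yan81}.

We also give a direct proof of the matching lower bound of~\cite{IJW26}
(Theorem~\ref{thm:lower}).
The original proof passes through \textsc{$k\times k$ Hitting Set} and
\textsc{Disjoint Paths}, and relies on reductions from~\cite{LMS18,KNTX08}.
Ours starts from \textsc{3-Sat}, and so neither uses nor reproves the intermediate
bound for \textsc{Disjoint Paths}.
Forming groups of logarithmic size and storing a permutation on parallel paths are
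ideas that we take from Lokshtanov, Marx and Saurabh~\cite{LMS18}.
Guessing multiplicities in order to make a map bijective is a device of
Cygan et al.~\cite{CFG17}.

\paragraph*{Organization of the Paper.}
Section~\ref{sec:prelims} fixes notation and proves the characterization.
Section~\ref{sec:algorithm} derives the algorithm, Section~\ref{sec:hardness} proves
the lower bound, and Section~\ref{sec:discussion} has closing remarks.

\section{Preliminaries and Definitions}\label{sec:prelims}

\paragraph*{DAGs and Networks.}
Logarithms are binary, and $[k]:=\{1,\dots,k\}$.
A \emph{network} on a set~$L$ is a directed acyclic graph (DAG) with a unique
source~$\rho$, the \emph{root}, whose sinks are the elements of~$L$, the
\emph{leaves}.
The root and the leaves have degree one.\footnote{This is the convention
of~\cite{IJW26}. If roots of larger degree are allowed, put a new root on top of the
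network, the tree and the tree extension. The answer and the width stay the same.}
Every other node has one parent and several children, or is a \emph{reticulation},
with several parents and one child.
A network is \emph{binary} if no degree exceeds three, and it is a
\emph{(phylogenetic) tree} if it has no reticulation.
Throughout, $N$ is a network on~$L$ with $n$ nodes and $m$ arcs, and $T$ is a tree
on~$L$.
We write $A^-(v)$ and $A^+(v)$ for the sets of arcs of~$N$ with head~$v$ and with
tail~$v$, respectively.

\paragraph*{Clusters.}
The \emph{cluster} of a non-root node of~$T$ is the set of leaves reachable from it.
Different nodes have different clusters, so we identify the two and speak of the
children of a cluster.
A cluster~$C$ with $|C|\geq2$ has at least two children, and they partition~$C$.
Let $T_C$ be the subtree of $T$ rooted at~$C$ together with the arc entering~$C$.
In particular, $T_L=T$.

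\subsection{Network Width Measures}

\begin{definition}[tree extension, scanwidth~\cite{BSW20}]
  A \emph{tree extension} of $N$ is a rooted tree~$\Gamma$ on the nodes of~$N$ in
  which $u$ is a proper ancestor of~$w$ for every arc $uw$ of~$N$.
  Let $\Gamma_v$ be its subtree rooted at~$v$, and let $L_v:=L\cap V(\Gamma_v)$.
  The \emph{bag}~$\GW_v$ is the set of arcs of $N$ that enter~$V(\Gamma_v)$ from
  outside.
  The \emph{width} of $\Gamma$ is the largest size of a bag, and the
  \emph{scanwidth} of $N$ is the least width of a tree extension.
\end{definition}

\noindent
Allowing only paths for~$\Gamma$, that is, topological orderings of~$N$, defines the
\emph{directed cutwidth}.

From now on, $\Gamma$ is an arbitrary tree extension of $N$, and $k$ is its width.
By definition, no arc of $N$ leaves a set~$V(\Gamma_v)$.
Let $r$ be the child of $\rho$ in~$N$.
Every non-root node is reachable from~$r$, so $\Gamma_r$ consists of all nodes
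but~$\rho$. Thus $\GW_r=\{\rho r\}$ and $L_r=L$.

\begin{observation}\label{obs:bags}
  An arc $uw$ of $N$ lies in $\GW_v$ if and only if $v\neq u$ and $v$ is on the
  $u$-$w$-path in~$\Gamma$.
  Consequently, with $q$ ranging over the children of $v$ in~$\Gamma$,
  \begin{equation}\label{eq:bags}
    \GW_v\uplus A^+(v)\;=\;A^-(v)\uplus\biguplus_q\GW_q .
  \end{equation}
\end{observation}

\noindent
Indeed, both sides of~\eqref{eq:bags} consist of the arcs whose path in $\Gamma$
contains~$v$.
Such a path comes from above or starts at~$v$, and it ends at $v$ or continues to
exactly one child.

\subsection{Tree Containment and Labellings}

We say that $N$ \emph{displays} $T$ if some subgraph~$S$ of $N$ is a subdivision
of~$T$, up to an isomorphism that fixes every leaf.
\TC asks whether this is the case.
We may always assume that $S$ is rooted at~$\rho$.
Indeed, $N$ is acyclic, so a path from $\rho$ to the root of $S$ meets $S$ only in
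its last node and can be prepended to~$S$.

A \emph{labelling}~$f$ of a set of arcs assigns to each of them a cluster of $T$ or
the empty set.
An arc is \emph{used} if its label is non-empty.
For a set $B$ of arcs, let $f(B):=\sum_{a\in B}f(a)$, where sets are added as
\emph{multisets}.
For $X\subseteq L$, the equation $f(B)=X$ thus says that the labels of the used arcs
in $B$ partition~$X$.

\begin{definition}[valid labelling]
  A labelling $f$ of all arcs of $N$ is \emph{valid} if it obeys two rules.
  \begin{description}
    \item[Partition rule.] $f(\GW_v)=L_v$ for every node $v\neq\rho$.
    \item[Descent rule.] If $uv$ and $vw$ are used arcs, then $f(vw)$ is equal to
      $f(uv)$ or is a child of~$f(uv)$.
  \end{description}
\end{definition}

\begin{proposition}\label{prop:labelling}
  $N$ displays $T$ if and only if there is a valid labelling.
\end{proposition}
\begin{proof}
  ``$\Rightarrow$'':
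  Let $S$ be a subdivision of $T$ in $N$, rooted at~$\rho$.
  Label each arc of $S$ with the set of leaves below it in~$S$, and all other arcs
  with~$\emptyset$.
  Since $S$ is a subdivision of~$T$, the non-empty labels are clusters and obey the
  descent rule.
  A leaf~$\ell$ occurs in the labels of exactly the arcs of the $\rho$-$\ell$-path
  in~$S$.
  For $v\neq\rho$, this path starts outside $V(\Gamma_v)$ and cannot leave that set.
  So it has one arc in $\GW_v$ if $\ell\in L_v$, and none otherwise.
  This is the partition rule.

  ``$\Leftarrow$'':
  Let $f$ be valid and let $v\neq\rho$.
  Summing the labels over~\eqref{eq:bags} gives
  $L_v+f(A^+(v))=f(A^-(v))+\sum_qL_q$.
  Since $L_v=(\{v\}\cap L)+\sum_qL_q$, we obtain
  \begin{equation}\label{eq:flow}
    f(A^-(v))\;=\;f(A^+(v))+(\{v\}\cap L).
  \end{equation}
  Consider a used arc $uv$, with label~$C$.
  If $v$ is a leaf of~$N$, then \eqref{eq:flow} shows that $C=\{v\}$ and that no other
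  used arc enters~$v$.
  Otherwise, let $U:=f(A^-(v))=f(A^+(v))$.
  This multiset has no repeated element, because $A^-(v)\subseteq\GW_v$.
  We have $C\subseteq U$ as $uv\in A^-(v)$, and $U\subseteq C$ by the descent rule.
  Hence $U=C$.
  Again no other used arc enters~$v$, and the labels of the used out-arcs of $v$
  partition~$C$.
  Each of them is $C$ or a child of~$C$.
  So they are either $C$ alone, or all children of~$C$, once each.

  As no node has two used in-arcs, a used arc and the used arcs reachable from it
  along used arcs form a tree.
  By the previous paragraph and induction from the leaves of $N$ upwards, this tree is
  a subdivision of $T_C$, where $C$ is the label of its first arc.
  The partition rule at $r$ gives $f(\rho r)=L$, so $N$ displays $T_L=T$.
\end{proof}

\section{Tree Containment Parameterized by Scanwidth}\label{sec:algorithm}

We list, for each bag, the labellings that obey the partition rule, and then look for
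one entry per list such that neighbouring entries fit together.
A cluster is stored as a pointer to its node in~$T$.

\subsection{Bounding the Number of States}

A \emph{state} of a node $v\neq\rho$ is a labelling $f$ of $\GW_v$ with
$f(\GW_v)=L_v$.
Let $D:=(k+1)(k+2)\cdots(2k)$.

\begin{lemma}\label{lem:states}
  Each node $v\neq\rho$ has at most $D$ states.
  A list of them, of length at most $D$ and possibly with repetitions, can be computed
  in $O(m+kD)$ time.
\end{lemma}
\begin{proof}
  The clusters contained in $L_v$ form a subforest~$F$ of~$T$.
  Since $T$ has at most $2|L|$ nodes, we can compute $\GW_v$, $L_v$ and a preorder
  of~$F$ in $O(m)$ time.

  There are at most $D$ injections $p\colon\GW_v\to[2k]$.
  Each defines a labelling~$f_p$ of $\GW_v$ as follows.
  Visit the clusters of $F$ in preorder, making at most $2k$ visits.
  At the $t$-th visit, if $t=p(a)$ for an arc~$a$, label $a$ with the current cluster
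  and skip the proper descendants of that cluster.
  In the end, label all remaining arcs with~$\emptyset$.
  The labels are disjoint subsets of~$L_v$, so $f_p$ is a state exactly if their sizes
  add up to~$|L_v|$, and in that case we put it on the list.
  This takes $O(k)$ time per injection.

  It remains to show that every state~$f$ is listed.
  Let $f$ use $s\leq k$ arcs, and let $F'$ arise from $F$ by deleting the proper
  descendants of their labels.
  These labels partition~$L_v$, so they are exactly the leaves of~$F'$.
  All other nodes of $F'$ have at least two children, so $F'$ has at most $2s$ nodes.
  For a used arc~$a$, let $p(a)$ be the position of $f(a)$ in the preorder of~$F'$.
  Give the at most $k-s$ unused arcs distinct values in $\{2s+1,\dots,2k\}$.
  Then the traversal for $p$ visits exactly the nodes of~$F'$, and $f_p=f$.
\end{proof}

\subsection{Algorithm Presentation}

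Let $q$ be a child of $v\neq\rho$ in~$\Gamma$.
A state $f$ of~$v$ and a state $g$ of~$q$ are \emph{compatible} if they agree on
$\GW_v\cap\GW_q$, and the labels $f(uv)$ and $g(vw)$ obey the descent rule for all
$uv\in A^-(v)$ and $vw\in A^+(v)\cap\GW_q$.

\begin{algorithm}[ht]
  \caption{Deciding whether $N$ displays $T$.}\label{alg:prune}
  \ForEach{node $v\neq\rho$, children in $\Gamma$ before their parent}{
    $R_v\gets$ the list of states of $v$\;
    \ForEach{child $q$ of $v$ in $\Gamma$}{
      delete from $R_v$ each state that is compatible with no state in $R_q$\;
    }
  }
  \Return{whether $R_r$ is non-empty}\;
\end{algorithm}

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
  Algorithm~\ref{alg:prune} accepts if and only if there is a valid labelling.
\end{lemma}
\begin{proof}
  A \emph{selection} on $\Gamma_v$ chooses a state for each node of~$\Gamma_v$ such
  that the states of a parent and its child are always compatible.
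  No condition links the subtrees of two different children of~$v$.
  So, by induction, a state stays in $R_v$ exactly if it is part of a selection
  on~$\Gamma_v$.
  Thus the algorithm accepts exactly if there is a selection on~$\Gamma_r$.

  The restrictions of a valid labelling to the bags form such a selection.
  Conversely, take a selection on~$\Gamma_r$.
  By Observation~\ref{obs:bags}, the nodes whose bags contain a given arc form a
  non-empty path in~$\Gamma_r$, so their states all give this arc the same label.
  This defines a labelling of all arcs, and it obeys the partition rule by the
  definition of a state.
  For arcs $uv$ and $vw$ of~$N$, we have $vw\in\GW_q$ for some child $q$ of $v$
  in~$\Gamma$, so the descent rule holds by compatibility.
\end{proof}

\paragraph*{Running Time.}
Comparing all pairs of states is fast enough to give the main theorem
of~\cite{IJW26}.

\begin{theorem}\label{thm:main}
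  Let $N$ be a network with $n$ nodes and $m$ arcs, and let $T$ be a tree on the same
  leaves.
  If a tree extension of $N$ of width~$k$ is supplied, then
  Algorithm~\ref{alg:prune} decides whether $N$ displays $T$ in time
  \[
    O(3^kk^{2k}\,n+nm)\;\subseteq\;O(4^{k+k\log k}\,n+nm^2).
  \]
\end{theorem}
\begin{proof}
  The answer is correct by Proposition~\ref{prop:labelling} and
  Lemma~\ref{lem:correct}.
  By Lemma~\ref{lem:states}, building the lists takes $O(nm+nkD)$ time.
  For each of the fewer than $n$ arcs of~$\Gamma$, we test at most $D^2$ pairs of
  states, in $O(k^2)$ time each.
  The inequality of arithmetic and geometric means gives
  $D\leq\bigl((3k+1)/2\bigr)^k\leq e^{1/3}(3k/2)^k$.
  Therefore $k^2D^2=O\bigl(k^2(9/4)^kk^{2k}\bigr)\subseteq O(3^kk^{2k})$.
\end{proof}

\begin{remark}\label{rem:faster}
  Sorting lowers the time to $O(2^{k+k\log k}n+nm)$.
  First discard the states of $v$ that use two arcs of~$A^-(v)$; as shown in
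  Proposition~\ref{prop:labelling}, they occur in no valid labelling.
  For a child~$q$, let a prime denote restriction to $\GW_v\cap\GW_q$.
  For each $g\in R_q$ that uses no arc of~$A^+(v)$, store the key~$(g',*)$.
  For every other $g\in R_q$, store $(g',\emptyset)$, and store $(g',C)$ for the at
  most two clusters~$C$ such that each non-empty label $g(vw)$ is $C$ or a child
  of~$C$.
  A state $f$ of $v$ is compatible with some state in $R_q$ exactly if $(f',*)$ or
  $(f',f(A^-(v)))$ is stored.
  Sorting the keys and searching them takes $O(kD\log D)\subseteq O((2k)^k)$ time per
  arc of~$\Gamma$.
\end{remark}

\section{Hardness Assuming ETH}\label{sec:hardness}

The Exponential-Time Hypothesis (ETH)~\cite{IPZ01} states that, for some $\delta>0$,
\textsc{3-Sat} with $\nu$ variables cannot be solved in $O(2^{\delta\nu})$ time.

\paragraph*{From Assignments to Permutations.}
Let $\varphi$ be a 3-CNF formula with $\nu\geq2$ variables.
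We may assume that every variable occurs, that each clause has exactly three literals
(not necessarily distinct), and that no clause is repeated.
Put $b:=\lceil\frac12\log\nu\rceil$ and $h:=\lceil\nu/b\rceil$, and split the
variables into $h$ non-empty \emph{groups} of size at most~$b$.
A \emph{pattern} is a word in~$\{0,1\}^b$.
Giving a pattern to a group sets the first variable of the group to the first bit,
the second to the second bit, and so on.
Call a multiset $P=\{p_1,\dots,p_h\}$ of patterns \emph{good} if, for some
permutation $\pi$ of~$[h]$, giving $p_{\pi(i)}$ to group~$i$ for all $i$
satisfies~$\varphi$.
Then $\varphi$ is satisfiable if and only if some multiset is good.

\paragraph*{From Permutations to Tree Containment.}
We represent each group by a caterpillar in $T$, and each pattern by a path in $N$
along which a caterpillar can be laid.

\begin{construction}\label{cons:reduction}
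  Fix $P=\{p_1,\dots,p_h\}$.
  There is an \emph{end leaf}~$e_i$ for each group~$i$.
  There are also \emph{literal leaves} $\ell_1,\dots,\ell_t$, one for each occurrence
  of a literal in~$\varphi$, listed clause by clause.
  A literal leaf belongs to the group of its variable.

  For the tree~$T$, take a path $(\rho,s_1,\dots,s_h)$ and the arcs~$s_ie_i$.
  Subdivide $s_ie_i$ once for each literal leaf of group~$i$, and attach these leaves
  to the new nodes, from top to bottom in the listed order.
  Finally, suppress~$s_h$.

  For the network, first build a DAG~$G$.
  \begin{enumerate}[(G1)]
    \item Take a path $(\rho,s_1,\dots,s_h)$ and, for each $j\in[h]$, a path called
      \emph{track~$j$},
      \[
        (x_{j,1},\dots,x_{j,h},\;y_{j,\ell_1},\dots,y_{j,\ell_t},\;
         z_{j,1},\dots,z_{j,h}).
      \]
    \item Add the arcs $s_ix_{j,i}$ and $z_{j,i}e_i$ for all $i,j\in[h]$.
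    \item Add the arc $y_{j,\ell}\,\ell$ whenever giving $p_j$ to the group of the
      literal leaf~$\ell$ makes its literal true.
    \item For each clause, add two \emph{spare nodes}.
      For each of the three leaves~$\ell$ of the clause and each $j\in[h]$, both spare
      nodes get an arc from~$y_{j,\ell}$. Both also get an arc to each of the three
      leaves.
  \end{enumerate}
  Now make $G$ binary.
  If a node $v$ has several in-arcs, merge them by a chain of binary reticulations
  that ends with a single arc to~$v$.
  If $v$ has more than two out-arcs, fan them out by a binary tree rooted at~$v$.
  Call the result~$N$.
\end{construction}

\noindent
Paths of $N$ between nodes of $G$ correspond to paths of~$G$.
Some nodes of $N$ have one parent and one child.
Suppressing them yields a binary network, does not change whether $T$ is displayed,
and does not increase the directed cutwidth, so we keep them in the proofs.
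The following property of $T$ is immediate, since every group has a literal leaf.

\begin{observation}\label{obs:clusters}
  A cluster of $T$ with at least two leaves contains a literal leaf.
  Along with each of its literal leaves, it contains the end leaf of the same group.
\end{observation}

\begin{lemma}\label{lem:reduction}
  $N$ displays $T$ if and only if $P$ is good.
\end{lemma}
\begin{proof}
  ``$\Leftarrow$'':
  Let $\pi$ show that $P$ is good.
  In~$G$, take the path $(\rho,s_1,\dots,s_h)$ and, for each~$i$, the
  $s_i$-$e_i$-path along track~$\pi(i)$.
  Join each literal leaf $\ell$ of group~$i$ to~$y_{\pi(i),\ell}$, directly if its
  literal is true, and through a spare node of its own otherwise.
  This is possible because no clause has three false literals.
  We obtain a subdivision of $T$ in~$G$.
  None of its nodes has more than two children, so replacing its arcs by the
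  corresponding paths of $N$ gives a subdivision of $T$ in~$N$.

  ``$\Rightarrow$'':
  Let $S$ be a subdivision of $T$ in~$N$, rooted at~$\rho$.
  For a node $v$ of~$S$, the set $C(v)$ of leaves below $v$ in $S$ is a cluster.
  The $\rho$-$e_i$-path in $S$ passes through $z_{j,1}$ for exactly one~$j$, which we
  call~$\pi(i)$.
  No literal leaf is reachable from this node, so $C(z_{\pi(i),1})=\{e_i\}$ by
  Observation~\ref{obs:clusters}.
  Hence $\pi$ is a permutation, and $S$ contains $z_{j,1}$ for every~$j$.

  Consider a clause.
  No end leaf is reachable from its spare nodes, so, by
  Observation~\ref{obs:clusters}, each of them has at most one leaf below it in~$S$.
  Thus $S$ reaches one of the three leaves of the clause, say $\ell$ from group~$i$,
  without a spare node.
  It does so along the path corresponding to an arc $y_{j,\ell}\,\ell$ from~(G3), so
  giving $p_j$ to group~$i$ satisfies the clause.
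  It remains to show that $j=\pi(i)$.
  Every path from $\rho$ to $z_{j,1}$ contains~$y_{j,\ell}$, so $C(y_{j,\ell})$
  contains an end leaf besides~$\ell$.
  By Observation~\ref{obs:clusters}, it contains~$e_i$.
  Every path from $y_{j,\ell}$ to $e_i$ contains~$z_{j,1}$, so $\pi(i)=j$.
\end{proof}

\begin{lemma}\label{lem:cutwidth}
  The directed cutwidth of $N$ is $O(h)$.
\end{lemma}
\begin{proof}
  Divide the nodes of $G$ into a sequence of blocks.
  Start with $\{\rho\}$ and the blocks $\{s_i,x_{1,i},\dots,x_{h,i}\}$ for
  $i=1,\dots,h$.
  Continue with one block per clause, made of its three leaves, their $3h$ nodes
  $y_{j,\ell}$ and its two spare nodes.
  End with the blocks $\{z_{1,i},\dots,z_{h,i},e_i\}$ for $i=1,\dots,h$.
  Each block is incident with $O(h)$ arcs, and each arc stays in its block or goes to
  the next one.
  Both properties persist in~$N$ if the nodes created for $v$ join the block of~$v$.
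  Ordering each block topologically now gives a topological ordering of~$N$.
  Every arc that crosses the cut just after a node is incident with the block of that
  node, so the width is~$O(h)$.
\end{proof}

\begin{theorem}\label{thm:lower}
  If ETH holds, then no algorithm solves \TC for binary networks and binary trees in
  $2^{o(c\log c)}n^{O(1)}$ time, where $c$ is the directed cutwidth of the network.
\end{theorem}
\begin{proof}
  There are $2^b\leq2\sqrt\nu$ patterns, and hence at most
  $(h+1)^{2\sqrt\nu}=2^{o(\nu)}$ multisets~$P$.
  For each of them, Construction~\ref{cons:reduction} takes time polynomial in~$\nu$.
  By Lemma~\ref{lem:cutwidth}, it gives $c=O(\nu/\log\nu)$, so $c\log c=O(\nu)$.
  An algorithm as in the statement would solve all these instances in total
  time~$2^{o(\nu)}$.
  By Lemma~\ref{lem:reduction}, this decides whether $\varphi$ is satisfiable,
  contradicting ETH.
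\end{proof}

\noindent
The ordering in Lemma~\ref{lem:cutwidth} is an explicit tree extension.
So, under ETH, the factor $2^{O(k\log k)}$ in Theorem~\ref{thm:main} cannot be
replaced by~$2^{o(k\log k)}$.

\section{Discussion}\label{sec:discussion}

Our proof of Theorem~\ref{thm:main} rests on the fact that the leaves entering a bag
are known in advance.
This keeps the number of states small.
It also yields the conservation law~\eqref{eq:flow}, which turns a weak rule on pairs
of arcs into a subdivision of~$T$.
The degree conditions on the non-root nodes of $N$ were never used, so the theorem
also holds when a node may have both several parents and several children.

As in~\cite{IJW26}, the tree extension has to be supplied with the input.
That paper also asks about \emph{node scanwidth}, where only the tails of the arcs in
a bag are counted.
Proposition~\ref{prop:labelling} does not depend on the width, but
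Lemma~\ref{lem:states} does, so this parameter would require a coarser notion of
state.

\end{document}
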